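# Composition Is Enough: Optimal Security Amplification for Pseudorandom Unitaries

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that composing $k$ independently keyed copies of a weak pseudorandom unitary (PRU) on $\omega(\log\lambda)$ qubits reduces the distinguishing advantage from $\delta$ to
$$\delta^k+\mathrm{negl}(\lambda).$$
The bound holds for every $\delta$ and is optimal. The adversary may query the unitary, its inverse, transpose and conjugate, with or without control. We also show that composition amplifies security in every dimension, down to a single qubit.

Hence PRUs exist as soon as some efficient ensemble keeps all efficient adversaries below advantage $1-1/\mathrm{poly}(\lambda)$. To our knowledge, this is the first security amplification theorem for PRUs. For pseudorandom permutations under superposition queries we obtain the optimal bound $(k-(k-1)\delta)\,\delta^k+\mathrm{negl}(\lambda)$, previously known for classical queries.

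Our proofs rest on two lemmas. In large dimension, concentration of Haar measure reduces the problem to a direct product argument. For the other results we prove a computational concatenation lemma, which transfers $L^2$ mixing on a compact group to distributions that only *look* dense to efficient tests.

## 1 Introduction

A pseudorandom unitary, introduced by Ji, Liu and Song [JLS18], is an efficiently implementable random unitary that no efficient algorithm can tell apart from a Haar-random one through oracle access. Work on PRUs has taken several directions:

- constructions from one-way functions [MPSY24, MH25];
- constructions of very small depth [SHH25];
- existence without one-way functions [Kre21, GKT26];
- *scalable* PRUs, whose security parameter is independent of the dimension [BY26].

We study **security amplification**. Suppose an ensemble is only known to keep the advantage of every efficient adversary below $0.99$. Can it be turned into a PRU? In particular, is it enough to apply several independent copies one after another?

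For classical pseudorandom permutations (PRPs), this question goes back to Luby and Rackoff [LR86]. Maurer and Tessaro [MT09] bounded the advantage against the $k$-fold composition by $2^{k-1}\delta^k$ plus a negligible term, matching the information-theoretic bound of [MPR07]. This is useful only for $\delta<1/2$. Tessaro [Tes11] later handled arbitrarily weak PRPs and found the optimal bound.

On the quantum side, amplification is known for one-way state generators [MY24], and for commitments and EFI pairs [BQSY24]. For pseudorandom states, the *number of copies* can be amplified [BZ26]. We know of no earlier result that reduces the advantage against a PRU. The classical detour through one-way functions is not available, as PRUs may exist without them [Kre21].

### 1.1 Our Contribution

Call an ensemble *$\delta$-secure* if efficient adversaries have advantage at most $\delta+\mathrm{negl}(\lambda)$ against it.

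> **Result 1** (Theorems 1 and 2). On $\omega(\log\lambda)$ qubits, the $k$-fold composition of a $\delta$-secure ensemble of unitaries is $\delta^k$-secure. On any number of qubits, polynomially many compositions turn a $(1-1/\mathrm{poly}(\lambda))$-secure ensemble into a PRU.

> **Result 2** (Theorem 3). On $\omega(\log\lambda)$ bits, the $k$-fold composition of a $\delta$-secure ensemble of permutations is $(k-(k-1)\delta)\delta^k$-secure against superposition queries.

Both explicit bounds are attained (Appendix A). So for constant $\delta$, unitaries amplify better than permutations by a factor of order $k$.

**Random circuits.** It is conjectured that random circuits of polynomial depth are PRUs. A brickwork circuit of depth $kD$, with $D$ even and i.i.d. gates, is the $k$-fold composition of circuits of depth $D$. The conjecture is therefore equivalent to a much weaker statement. For example, if depth $D$ is $0.99$-secure on $n=\lambda$ qubits, then depth $D\lceil\log^2 n\rceil$ is a PRU.

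**Small dimension.** For permutations, some restriction on the domain is necessary. On a domain of polynomial size, uniformly random even permutations are $1/2$-secure, and composition does not change their distribution. The unitary group is connected and has no such obstruction. This lets Result 1 cover scalable PRUs.

**What we do not prove.** Our results do not amplify pseudorandom *states*, which have no composition operation. We also work with non-uniform adversaries, although the reduction for Theorem 1 needs little advice (Remark 5.3).

### 1.2 Our Techniques

The acceptance probability of an efficient test is almost constant over Haar-random unitaries, a fact also used by Kretschmer [Kre21]. We use it to turn distinguishing into a one-sided task. The counting argument behind Yao's amplification of one-way functions [Yao82] then gives the optimal bound.

Concentration fails for permutations and in small dimension. There we follow the plan of [Tes11] and split each factor with the hardcore lemma of [Imp95, Hol05, MT10]. The hardcore part is indistinguishable from a distribution of bounded density. Products of bounded-density distributions mix in $L^2$, as in Gowers's work on quasirandom groups [Gow08] and the statistical concatenation lemma of Assadi and Sundaresan [AS23]. Our new step shows that the hardcore part *itself* contracts efficient tests in $L^2$. The reduction thus never has to sample the bounded-density distribution, which may be hard.

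## 2 Main Results

Let $d=2^n$. The group $G$ is either the unitary group $U(d)$ or the group $S_d$ of permutations of $\{0,1\}^n$. Let $u$ be its Haar probability measure. Write $\nu(f)=\mathbb E_{g\sim\nu}f(g)$, and let $\nu_1*\dots*\nu_k$ be the law of a product $g_1\cdots g_k$ of independent samples.

We fix the permitted oracle gates once and for all.

- For $U\in U(d)$, they form any nonempty subset of $U,U^\dagger,U^{\mathsf T},\overline U$ and their controlled versions.
- For $\pi\in S_d$, they are $|x,y\rangle\mapsto|x,y\oplus\pi(x)\rangle$ and, optionally, the same gate for $\pi^{-1}$.

A *circuit* consists of oracle gates and arbitrary one- and two-qubit gates. It starts from $|0\cdots0\rangle$ and accepts on a designated outcome of measuring one qubit. Its *size* is the number of gates plus the number of qubits. We identify a circuit with its acceptance probability $f:G\to[0,1]$. The class $\mathcal T(s)$ consists of all mixtures of circuits of size at most $s$. It is closed under $f\mapsto1-f$.

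**Definition 2.1.** An *ensemble of cost $\ell$* is a distribution $p$ on $G$ such that, for each element it outputs, each permitted oracle gate has an implementation of size at most $\ell$ with clean ancillas. We assume $\ell\ge n$. The ensemble is *$(s,\delta)$-secure* if $|p(f)-u(f)|\le\delta$ for all $f\in\mathcal T(s)$.

A family $p=(p_\lambda)$ of polynomial cost is *$\delta$-secure* if, for every constant $c$ and all large $\lambda$, the ensemble $p_\lambda$ is $(\lambda^c,\delta(\lambda)+\lambda^{-c})$-secure. PRUs and PRPs are the $0$-secure families.

Allowing negligible implementation error, or restricting to a finite universal gate set, changes the acceptance probability of polynomial-size circuits only negligibly. In the next three theorems, $k=k(\lambda)\ge1$ is polynomially bounded.

**Theorem 1.** *Let $G=U(2^n)$ with $n=\omega(\log\lambda)$. If $p$ is $\delta$-secure, then $p^{*k}$ is $\delta^k$-secure.*

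**Theorem 2.** *Let $G=U(2^n)$ with any $n\ge1$, and let $1/\mathrm{poly}(\lambda)\le\eta\le1$. If $p$ is $(1-\eta)$-secure, then $p^{*k}$ is $2\eta^{-1/2}e^{-\eta^3k/576}$-secure. In particular, it is a PRU for $k=\lceil\lambda/\eta^3\rceil$.*

**Theorem 3.** *Let $G=S_{2^n}$ with $n=\omega(\log\lambda)$, and let $\delta\le1-1/\mathrm{poly}(\lambda)$. If $p$ is $\delta$-secure, then $p^{*k}$ is $(k-(k-1)\delta)\delta^k$-secure.*

These follow from two statements with concrete parameters. Throughout, $C$ is a sufficiently large absolute constant and $\gamma\in(0,1/2)$.

### 2.1 Ingredient I: A Direct Product Lemma

**Theorem 4.** *Let $p_1,\dots,p_k$ be ensembles of cost $\ell$ on $U(d)$, where $d\ge Cs^2\gamma^{-2}\log(k/\gamma)$. Suppose each $p_i$ is $(S,\delta_i)$-secure, with $\delta_i\le 1$ and*
$$S=Csk^2\ell\,\gamma^{-3}\log^2(k/\gamma).$$
*Then $p_1*\dots*p_k$ is $(s,\ \prod_i\delta_i+3\gamma)$-secure.*

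### 2.2 Ingredient II: A Computational Concatenation Lemma

Let $\|\cdot\|$ be the norm of $L^2(u)$, and define $(T_\nu f)(x)=\mathbb E_{g\sim\nu}f(gx)$. We write $\nu\le u/\alpha$ if $\nu$ has density at most $1/\alpha$ with respect to $u$.

**Theorem 5.** *Let $\alpha\in(0,1)$ and $\sigma\in(0,1]$. Suppose $G$ has the following two properties.*

- ***Simulation.*** *Some ensemble $w$ of cost $\ell_0$ satisfies $|w(F)-u(F)|\le\gamma$ for every circuit $F$, of any size, with at most $4s$ oracle gates.*
- ***Mixing.*** *For every distribution $\nu\le u/\alpha$ and every mixture $f$ of circuits with at most $2s$ oracle gates, $\|T_\nu f-u(f)\|\le\sigma\|f-u(f)\|$.*

*Let $p$ have cost $\ell$ and be $(S,1-\alpha-\gamma)$-secure, where $S=Csk(\ell+\ell_0)\gamma^{-2}\log(1/\gamma)$. Then $p=\alpha p^++(1-\alpha)p^-$ for distributions $p^+,p^-$ with the following property.*

*Let $f$ be a circuit of size at most $s$, and put $\mu=u(f)$. Let $\nu_1,\dots,\nu_k\in\{p^+,p^-\}$, with $p^+$ chosen in $m\ge1$ positions. Then $v=(\nu_1*\dots*\nu_k)(f)$ satisfies*
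$$v\le\frac\mu\alpha+\gamma\qquad\text{and}\qquad|v-\mu|\le\gamma+\frac{\sigma^{m-1}+k\sqrt{3\gamma}}{\sqrt\alpha}.$$

## 3 Proof Outline

This section is informal, and the proofs do not depend on it.

### 3.1 Outline of Theorem 4

Fix a test with Haar mean $\mu$. Call a tuple of keys *exposed* if the test accepts its product with probability noticeably above $\mu$. Given an oracle, we can look for exposure ourselves: place the oracle in position $i$, sample the other keys many times, and estimate the acceptance probability each time.

A Haar oracle almost never shows exposure. So at most a $\delta_i$ fraction of the keys in position $i$ are exposed with noticeable probability. Almost all exposed tuples then lie in a product set of measure $\prod_i\delta_i$.

### 3.2 Outline of Theorem 5

The hardcore lemma gives a component $p^+$ of weight $\alpha$ that is indistinguishable from some $u^+\le u/\alpha$.

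**An obstacle.** We would like to replace the copies of $p^+$ by $u^+$ one at a time. After the first replacement, however, the reduction would have to implement samples of $u^+$, and these need not have small circuits.

**Replacing one factor inside a square.** The quantity $\|T_{p^+}f-\mu\|^2$ is an average over two independent samples of $p^+$. When one sample is fixed, it is an efficient test of the other. We replace just that other sample by $u^+$ and apply Cauchy–Schwarz. This shows that $T_{p^+}$ contracts $f-\mu$ almost as well as $T_{u^+}$ does. The function $T_{p^+}f$ involves only real keys, so the step can be repeated $k$ times with circuits of one fixed polynomial size.

## 4 Preliminaries

**Fact 4.1.** *Let $a,b\in G$ be products of at most $j$ elements in total, each of cost at most $\ell$. Then an oracle gate for $agb$ can be implemented in size $O((j+1)\ell)$, with at most two oracle gates for $g$.*

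*Proof.* For unitaries, apply the corresponding gate of each factor. The order is reversed for inverses and transposes. For permutations, compute the intermediate values into ancillas, copy out the last one, and uncompute. ∎

We use the following published results.

**Proposition 4.2** ([Mec19, Theorem 5.17]). *If $F:U(d)\to\mathbb R$ is $L$-Lipschitz in the Hilbert–Schmidt norm, then for $t>0$,*
$$\Pr_{U\sim u}[F(U)\ge u(F)+t]\le\exp\!\big(-(d-2)t^2/(24L^2)\big).$$

**Proposition 4.3** ([Kem64]). *If $A,B$ are nonempty compact subsets of a compact connected group, then $u(AB)\ge\min\{1,u(A)+u(B)\}$.*

**Proposition 4.4** ([Gow96, BH08]). *For $n\ge4$, $t\le2^n-2$ and $\varepsilon\in(0,1/2)$, there is a distribution on $n$-bit reversible circuits of size $\mathrm{poly}(n,t,\log(1/\varepsilon))$ with the following property. The images of any $t$ distinct inputs are $\varepsilon$-close, in total variation, to a uniform tuple of distinct strings.*

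We also use two textbook facts. Every element of $U(2^n)$ is a product of $O(n^24^n)$ one- and two-qubit gates [NC00]. For $d\ge5$, every irreducible representation of $S_d$ other than the trivial and sign representations has dimension at least $d-1$.

## 5 The Direct Product Lemma

We prove Theorem 4. By linearity and complementation, it suffices to bound $(p_1*\dots*p_k)(f)-\mu$ from above, where $f$ is a single circuit of size at most $s$ and $\mu=u(f)$.

**Claim 5.1.** $\Pr_{U\sim u}[f(U)\ge\mu+\gamma/4]\le\exp\big(-(d-2)\gamma^2/(1536s^2)\big)$.

*Proof.* Changing $U$ to $V$ changes each permitted oracle gate by $\|U-V\|_{\rm op}$ in operator norm. So the final state changes by at most $s\|U-V\|_{\rm op}$, and
$$|f(U)-f(V)|\le2s\|U-V\|_{\rm op}\le2s\|U-V\|_{\rm HS}.$$
Apply Proposition 4.2. ∎

Draw $g_i\sim p_i$ independently, and let $\mathcal E$ be the event $f(g_1\cdots g_k)\ge\mu+\gamma$. Put $\beta=\gamma/k$ and
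$$H_i=\{g:\Pr[\mathcal E\mid g_i=g]\ge\beta\}.$$

**Lemma 5.2.** $p_i(H_i)\le\delta_i+\beta$ *for every $i$.*

*Proof.* Let $M=\lceil\beta^{-1}\ln(4/\beta)\rceil$ and $R=\lceil8\gamma^{-2}\ln(8M/\beta)\rceil$. Consider the following test with oracle $g$.

> Repeat $M$ times: sample $g_j\sim p_j$ for all $j\ne i$, and estimate $f(g_1\cdots g_{i-1}\,g\,g_{i+1}\cdots g_k)$ by the mean of $R$ independent runs. Accept if some estimate exceeds $\mu+\gamma/2$.

By Fact 4.1, this is a mixture of circuits of size $O(MRsk\ell)\le S$. By Hoeffding's inequality, all $M$ estimates are within $\gamma/4$ of their true values, except with probability $\beta/4$.

Suppose $g\in H_i$. Some repetition has true value at least $\mu+\gamma$, except with probability $(1-\beta)^M\le\beta/4$. So the test accepts with probability at least $1-\beta/2$.

Suppose instead that $g\sim u$. In each repetition the product is Haar distributed. By Claim 5.1 and the lower bound on $d$, its true value is at least $\mu+\gamma/4$ with probability at most $\beta/(4M)$. By a union bound, the test accepts with probability at most $\beta/2$.

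Security of $p_i$ gives $\delta_i\ge p_i(H_i)(1-\beta/2)-\beta/2\ge p_i(H_i)-\beta$. ∎

*Proof of Theorem 4.* By the definition of $H_i$, we have $\Pr[\mathcal E\text{ and }g_i\notin H_i]\le\beta$. Therefore
$$\Pr[\mathcal E]\le\prod_ip_i(H_i)+k\beta\le\prod_i\min\{1,\delta_i+\beta\}+\gamma\le\prod_i\delta_i+2\gamma.$$
The last step uses that a product of numbers in $[0,1]$ is $1$-Lipschitz in each factor. Finally, $(p_1*\dots*p_k)(f)\le\mu+\gamma+\Pr[\mathcal E]$. ∎

**Remark 5.3.** If keys are efficiently samplable, the only non-uniform information this reduction needs about $f$ and $p$ is an $O(\log(1/\gamma))$-bit approximation of $\mu$.

## 6 The Concatenation Lemma

We now prove Theorem 5.

### 6.1 Part One: A Hardcore Component

The next lemma is the hardcore lemma of [MT10], stated for quantum oracle tests. We include a proof. It relies on the oracle being a fixed group element, so that a test can be rerun independently.

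**Lemma 6.1.** *Suppose $p$ is $(S',1-\alpha-\gamma)$-secure, where $S'$ is a large enough constant multiple of $s'\gamma^{-2}\log(1/\gamma)$. Then there are distributions $p^+\le p/\alpha$ and $u^+\le u/\alpha$ with*
$$|p^+(F)-u^+(F)|\le\gamma\quad\text{for all }F\in\mathcal T(s').$$

*Proof.* Suppose not. By complementation, every such pair $(p^+,u^+)$ has a test $F$ with $p^+(F)-u^+(F)>\gamma$. Viewed as densities, the pairs form a convex weak\*-compact subset of $L^\infty(p)\times L^\infty(u)$. On this set, $p^+(F)-u^+(F)$ is linear and continuous. By compactness finitely many tests suffice, and the minimax theorem gives one mixture $\varphi\in\mathcal T(s')$ with
$$p^+(\varphi)-u^+(\varphi)>\gamma\quad\text{for all pairs.}$$

Let $Q_p$ and $Q_u$ be the quantile functions of $\varphi$ under $p$ and $u$. Take $p^+$ to be the lowest $\alpha$ of the mass of $p$, ordered by $\varphi$. Take $u^+$ to be the highest $\alpha$ of the mass of $u$. Then
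$$\frac1\alpha\int_0^\alpha\big(Q_p(x)-Q_u(x+1-\alpha)\big)\,dx>\gamma.$$
So some $x\in(0,\alpha)$ has $Q_p(x)>Q_u(x+1-\alpha)+\gamma$. Let $\theta$ be the midpoint of these two quantiles. Then
$$\Pr_p[\varphi>\theta+\gamma/2]\ge1-x,\qquad\Pr_u[\varphi<\theta-\gamma/2]\ge x+1-\alpha.$$

Run $O(\gamma^{-2}\log(1/\gamma))$ independently sampled circuits from the mixture. For every fixed oracle, their mean estimates $\varphi$ within $\gamma/2$, except with probability $\gamma/4$. Accept if the mean exceeds $\theta$. This test lies in $\mathcal T(S')$. Its advantage is at least
$$(1-x-\gamma/4)-(\alpha-x+\gamma/4)=1-\alpha-\gamma/2,$$
contradicting the security of $p$. ∎

Apply the lemma with $s'$ a large enough constant multiple of $sk(\ell+\ell_0)$, and put $p^-=(p-\alpha p^+)/(1-\alpha)$. Both $p^+$ and $p^-$ are ensembles of cost $\ell$.

### 6.2 Part Two: Contraction of Efficient Tests

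Fix $f$ and $\nu_1,\dots,\nu_k$ as in Theorem 5. Define $f_0=f$ and $f_j=T_{\nu_j}f_{j-1}$. Then
$$f_j(x)=\mathbb E\,f(g_1\cdots g_jx),\qquad g_i\sim\nu_i.$$
Each $f_j$ has Haar mean $\mu$. By Fact 4.1, it is a mixture of circuits with at most $2s$ oracle gates.

Translations preserve the norm, so $\|f_j-\mu\|\le\|f_{j-1}-\mu\|$ for every $j$. Hardcore factors give more.

**Lemma 6.2.** *If $\nu_j=p^+$, then $\|f_j-\mu\|\le\sigma\|f_{j-1}-\mu\|+\sqrt{3\gamma}$.*

*Proof.* Write $h=f_{j-1}$, and define
$$K(g,g')=\mathbb E_{x\sim u}\,h(gx)h(g'x),\qquad K_w(g,g')=\mathbb E_{x\sim w}\,h(gx)h(g'x).$$

First fix arbitrary $g,g'\in G$. The function $x\mapsto h(gx)h(g'x)$ is computed by running two tests independently and accepting if both accept. It is a mixture of circuits with at most $4s$ oracle gates. The simulation property therefore gives $|K-K_w|\le\gamma$ everywhere.

Next fix $g'$ of cost $\ell$. The function $g\mapsto K_w(g,g')$ is a mixture of tests
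$$g\mapsto f(agx)\,f(a'g'x).$$
Here $a,a'$ are products of fewer than $k$ elements of cost $\ell$, and $x$ has cost $\ell_0$. By Fact 4.1, it lies in $\mathcal T(s')$.

Passing from $K$ to $K_w$, applying Lemma 6.1 in the variable $g$, and passing back gives
$$\mathbb E_{g,g'\sim p^+}K(g,g')\le\mathbb E_{g\sim u^+,\ g'\sim p^+}K(g,g')+3\gamma.$$
Subtract $\mu^2$ from both sides. Since $T_{p^+}h$ and $T_{u^+}h$ have Haar mean $\mu$,
$$\|T_{p^+}h-\mu\|^2\le\langle T_{u^+}h-\mu,\ T_{p^+}h-\mu\rangle+3\gamma.$$
Let $y=\|T_{p^+}h-\mu\|$ and $z=\sigma\|h-\mu\|$. Cauchy–Schwarz and the mixing property give $y^2\le zy+3\gamma$. Hence $y\le z+\sqrt{3\gamma}$. ∎

### 6.3 Putting the Parts Together

*Proof of Theorem 5.* Let $j$ be the last position with $\nu_j=p^+$. Lemma 6.2 applies at the $m-1$ earlier such positions. As $\|f-\mu\|\le1$,
$$\|f_{j-1}-\mu\|\le\sigma^{m-1}+k\sqrt{3\gamma}.$$
Define $F(x)=\mathbb E\,f_{j-1}(xg_{j+1}\cdots g_k)$ with $g_i\sim\nu_i$. Then $v=p^+(F)$ and $F\in\mathcal T(s')$, so $|v-u^+(F)|\le\gamma$. Also $u(F)=\mu$ and $\|F-\mu\|\le\|f_{j-1}-\mu\|$.

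Since $F\ge0$ and $u^+\le u/\alpha$, we have $u^+(F)\le\mu/\alpha$. This gives the first bound.

The density of $u^+$ has mean $1$ and is at most $1/\alpha$, so its norm is at most $\alpha^{-1/2}$. Cauchy–Schwarz gives $|u^+(F)-\mu|\le\alpha^{-1/2}\|F-\mu\|$. This gives the second bound. ∎

## 7 Security Amplification for Unitaries

*Proof of Theorem 1.* Fix $c$, and put $s=\lambda^c$ and $\gamma=\lambda^{-c}/4$. In Theorem 4, both $S$ and the required dimension are polynomial in $\lambda$. For large $\lambda$, the dimension condition holds and $p_\lambda$ is $(S,\min\{1,\delta+\gamma/k\})$-secure. So the advantage against $p_\lambda^{*k}$ at size $s$ is at most
$$\min\{1,\delta+\gamma/k\}^k+3\gamma\le\delta^k+\lambda^{-c}.\qquad∎$$

For Theorem 2 we need a mixing bound that does not depend on the dimension.

**Lemma 7.1.** *Let $G$ be compact and connected, and let $\nu\le u/\alpha$. Then $\|T_\nu h\|\le(1-\alpha^2/72)\|h\|$ for every real $h\in L^2(u)$ of mean zero.*

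*Proof.* Assume $\|h\|=1$, and let $\rho(g)=\|h(g\,\cdot)-h\|$. This function is continuous. By the triangle inequality and Haar invariance, $\rho(gg')\le\rho(g)+\rho(g')$. Since $h$ has mean zero, $u(\rho^2)=2$. So the sets $A_t=\{\rho\le t\}$ satisfy $u(A_1)<1$.

Let $r=\lceil2/\alpha\rceil\le3/\alpha$. The $r$-fold product of $A_{1/r}$ lies in $A_1$. By Proposition 4.3,
$$\min\{1,r\,u(A_{1/r})\}\le u(A_1)<1.$$
Hence $u(A_{1/r})<1/r\le\alpha/2$. For independent $g,g'\sim\nu$, it follows that $\rho(gg'^{-1})>1/r$ with probability at least $1/2$. Therefore
$$\|T_\nu h\|^2=1-\tfrac12\,\mathbb E\,\rho(gg'^{-1})^2\le1-\frac1{4r^2}\le1-\frac{\alpha^2}{36}.$$
Taking square roots finishes the proof. ∎

*Proof of Theorem 2.* Fix $c$ and put $s=\lambda^c$. Let $d_0=\mathrm{poly}(\lambda)$ be the dimension required in the proof of Theorem 1. For each large $\lambda$ we consider two cases.

If $d\ge d_0$, that proof bounds the advantage by $(1-\eta)^k+\lambda^{-c}$, which is enough.

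If $d<d_0$, then Haar measure itself has polynomial cost, and we take $w=u$. Put $\alpha=\eta/2$ and $\sigma=1-\alpha^2/72$. The mixing property holds by Lemma 7.1. Choose an inverse polynomial $\gamma\le\eta/4$ with
$$\gamma+k\sqrt{3\gamma/\alpha}\le\lambda^{-c}.$$
Since $1-\alpha-\gamma\ge1-\eta+\gamma$, Theorem 5 applies for large $\lambda$.

Expand $p^{*k}$ using $p=\alpha p^++(1-\alpha)p^-$. The number $m$ of hardcore factors is binomial with parameters $k$ and $\alpha$. When $m=0$, the advantage is at most $1\le\alpha^{-1/2}\sigma^{-1}$. So the total advantage is at most
$$\frac{\mathbb E\,\sigma^m}{\sigma\sqrt\alpha}+\lambda^{-c}=\frac{(1-\alpha^3/72)^k}{\sigma\sqrt\alpha}+\lambda^{-c}\le2\eta^{-1/2}e^{-\eta^3k/576}+\lambda^{-c}.\qquad∎$$

## 8 Security Amplification for Permutations

We first verify the two hypotheses of Theorem 5 for $S_d$.

**Claim 8.1.** *A circuit with $q$ oracle gates computes a sum of $d^{4q}$ terms of the form*
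$$c\prod_{j=1}^{2q}\mathbf 1[\pi(x_j)=z_j],\qquad|c|\le1.$$

*Proof.* Each oracle gate equals $\sum_{x,z}\mathbf 1[\pi(x)=z]\,E_{x,z}$, where $E_{x,z}$ does not depend on $\pi$ and has norm $1$. For a forward query, $E_{x,z}$ projects the input register onto $x$ and XORs $z$ into the output register. For an inverse query, the roles of $x$ and $z$ are exchanged. Expand the final state and its adjoint. ∎

**Lemma 8.2.** *If $n\ge4$ and $8s\le d-2$, then $S_d$ has the simulation property with $\ell_0=\mathrm{poly}(n,s,\log(1/\gamma))$. It also has the mixing property with $\sigma=\min\{1,(\alpha(d-1))^{-1/2}\}$.*

*Proof.* For simulation, take $w$ from Proposition 4.4 with $t=8s$ and $\varepsilon=\gamma d^{-16s}$. By Claim 8.1, a circuit with at most $4s$ oracle gates has at most $d^{16s}$ terms. The expectation of each term changes by at most $\varepsilon$ when $u$ is replaced by $w$.

For mixing, let $f$ be a mixture of circuits with at most $2s$ oracle gates. Each term in Claim 8.1 constrains at most $4s\le d-2$ inputs. Swapping the images of two other inputs preserves the term and reverses the sign of $\pi$. So $f-u(f)$ is orthogonal to the sign character, as well as to the constants.

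On the isotypic component of an irreducible representation $\tau$, the operator $T_\nu$ has norm $\|\widehat\nu(\tau)\|_{\rm op}$, where $\widehat\nu(\tau)=\mathbb E_{g\sim\nu}\tau(g)$. Plancherel's identity gives
$$\sum_\tau\dim(\tau)\,\|\widehat\nu(\tau)\|_{\rm HS}^2=\Big\|\frac{d\nu}{du}\Big\|^2\le\frac1\alpha.$$
Every $\tau$ that occurs in $f-u(f)$ has dimension at least $d-1$. For these, $\|\widehat\nu(\tau)\|_{\rm op}\le(\alpha(d-1))^{-1/2}$. Also, $T_\nu$ always has norm at most $1$. ∎

*Proof of Theorem 3.* Fix $c$ and put $s=\lambda^c$. Let $\gamma\le(1-\delta)/4$ be an inverse polynomial to be chosen below. Set $\epsilon=\delta+2\gamma$ and $\alpha=1-\epsilon\ge(1-\delta)/2$. For large $\lambda$, Lemma 8.2 and Theorem 5 apply, and $\sigma$ is negligible.

Let $f$ be a circuit of size at most $s$, with $\mu=u(f)$. Expand $p^{*k}$ according to the number $m$ of hardcore factors.

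- The case $m=0$ has probability $\epsilon^k$, and $v-\mu\le1-\mu$.
- The case $m=1$ has probability $k\alpha\epsilon^{k-1}$, and $v-\mu\le\min\{1-\mu,\ \mu\epsilon/\alpha\}+\gamma$.
- If $m\ge2$, then $v-\mu\le\xi:=\gamma+\alpha^{-1/2}(\sigma+k\sqrt{3\gamma})$.

Summing the three cases,
$$p^{*k}(f)-\mu\le\epsilon^k(1-\mu)+k\alpha\epsilon^{k-1}\min\{1-\mu,\ \mu\epsilon/\alpha\}+\xi.$$
For $\mu\le\alpha$, the first two terms sum to $\epsilon^k(1+(k-1)\mu)$, which is nondecreasing in $\mu$. For $\mu\ge\alpha$, their sum is decreasing in $\mu$. Their maximum is therefore at $\mu=\alpha$, where it equals
$$\Psi(\epsilon):=(k-(k-1)\epsilon)\,\epsilon^k.$$
On $[0,1]$ we have $|\Psi'|\le k^2$, so $\Psi(\epsilon)\le\Psi(\delta)+2k^2\gamma$. Choose $\gamma$ so that $\xi+2k^2\gamma\le\lambda^{-c}$ for large $\lambda$. Applying the same bound to $1-f$ completes the proof. ∎

## Appendix A: Tightness of Theorems 1 and 3

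In each case, assume that a $0$-secure family $p_0$ exists on $n=\omega(\log\lambda)$ qubits or bits.

**Unitaries.** Let $p$ output the identity with probability $\delta$, and a sample of $p_0$ otherwise. Then $p$ is $\delta$-secure. Query the oracle on $|0^n\rangle$, with the control set to $1$ if there is one, and accept if measuring the result gives $0^n$. This test accepts $p^{*k}$ with probability at least $\delta^k$ and Haar measure with probability $1/d$.

**Permutations.** Tessaro [Tes11] proved tightness for classical queries, and an example of the same kind works here. Assume $1-\delta\ge1/\mathrm{poly}(\lambda)$ and that $(1-\delta)d$ is an integer. Identify strings with $0,\dots,d-1$, and let $E$ be the event $\pi(0)<(1-\delta)d$.

Let $p$ output the identity with probability $\delta$, and a sample of $p_0$ conditioned on $E$ otherwise. The event $E$ has noticeable probability and is decided by one query. So $p_0|E$ is indistinguishable from $u|E$. Since $u$ also contains $u|E$ with weight $1-\delta$, the family $p$ is $\delta$-secure.

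Now test whether the composition satisfies $E$. It always does if at most one factor comes from $p_0|E$.

Suppose at least two factors do. The test evaluates each of them at one point, so a hybrid argument replaces them by $u|E$ with negligible error. The last of them to act then receives a nonzero input, except with negligible probability, and its output is negligibly far from uniform. So $E$ holds with probability $1-\delta\pm\mathrm{negl}(\lambda)$.

Up to a negligible term, the advantage is therefore
$$\delta\big(\delta^k+k(1-\delta)\delta^{k-1}\big)=(k-(k-1)\delta)\,\delta^k.$$
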